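# Rank Recovery for Signals with Unknown Rotations or Shifts: The Sharp Noise Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aligning noisy copies of a signal, each transformed by its own unknown rotation or cyclic shift, is a basic task in shape analysis, electron microscopy, and radar. Lifting relaxes maximum likelihood estimation to a semidefinite program. In 2014, Bandeira, Khoo, and Singer asked whether this program returns the maximum likelihood estimator at a constant noise level, for the generalized Procrustes problem and for multireference alignment. We settle both questions for a fixed signal and a growing number $n$ of copies. Using a primal-dual witness construction, we show that there is a sharp threshold at a noise level of order $1/\sqrt{\log\log n}$, and we compute its constant. Both relaxations therefore fail at every constant noise level, but they succeed well beyond the order $1/\sqrt{\log n}$ of earlier guarantees. For cyclic shifts, the constant depends on the divisors of the signal length.

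## I. Introduction

### A. Overview

Many sensing systems record several copies of one signal $\Theta$, each subject to a different unknown transformation. The observations are bilinear in the signal and the transformations, so the likelihood is nonconvex. A standard remedy is to lift the transformations to their Gram matrix and drop its rank constraint. Experiments show that the resulting semidefinite program (SDP) often has a solution of the correct rank, even when the noise makes exact recovery of the transformations impossible. This is called *rank recovery*.

Bandeira, Khoo, and Singer [1] posed the explanation of rank recovery as an open problem. They conjectured that it holds with high probability below some positive noise level in two models, the generalized Procrustes problem and multireference alignment (MRA). The MRA question also appears in [2].

In this paper, we find the noise level at which rank recovery ends. We adapt the approach of Xie, Wakin, and Tang [3] to support recovery under unknown non-stationary modulation. They lift a bilinear problem, solve a restricted version, and test the resulting dual variable in the remaining directions, where the data are independent Gaussians. Here a rank restriction takes the place of their support restriction.

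### B. Setup and Notation

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the spectral norm, $s_d(\cdot)$ for the $d$-th largest singular value, and $\bar X=X/\|X\|$. The matrix $R$ is the cyclic shift on $\mathbb R^d$. The positive constants $c,C$ may change between occurrences. They depend on the signal, its dimensions, and the tolerance $\epsilon$, but never on $n$ or $\sigma$. Throughout, $n$ is sufficiently large and $L=\log n$.

### C. Problem Formulation

Let $\mathcal G$ be a compact group of $d\times d$ orthogonal matrices. We observe
$$X_i=G_i^\star\Theta+\sigma W_i\in\mathbb R^{d\times m},\qquad i=1,\dots,n,\tag{I.1}$$
where $\Theta$ and $G_i^\star\in\mathcal G$ are unknown and the entries of the $W_i$ are i.i.d. standard normal. We consider the two models of [1].

* **Procrustes:** $\mathcal G=O(d)$, $m\ge d+1$, and $\Theta$ has rank $d$.
* **MRA:** $\mathcal G=\{R^l:l\in\mathbb Z_d\}$, $m=1$, $d\ge3$, and the discrete Fourier transform (DFT) of $\Theta$ is nonzero at every nonzero frequency.

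After eliminating $\Theta$, maximum likelihood estimation becomes
$$\max_{G_1,\dots,G_n\in\mathcal G}\Big\|\sum_iG_iX_i\Big\|^2.\tag{I.2}$$
Lifting to the blocks $Z_{ij}=G_i^TG_j$ gives the relaxation
$$\max_Z\ f(Z)=\sum_{i,j}\langle X_i,Z_{ij}X_j\rangle\quad\text{s.t.}\quad Z\succeq0,\ \ Z_{ii}=I,\ \ Z_{ij}\in\operatorname{conv}(\mathcal G).\tag{I.3}$$
For Procrustes, the last constraint is redundant and (I.3) is the SDP in [1]. For MRA, it makes each block circulant and nonnegative with unit row sums. This is the SDP of [4], averaged over the global shift.

A feasible $Z$ of rank $d$ is the lift of a feasible point of (I.2). Hence (I.3) has a solution of rank $d$ exactly when the two optimal values agree.

### D. Main Contributions

We make two contributions. First, we prove rank recovery in both models up to an explicit noise level of order $1/\sqrt{\log\log n}$. For MRA, this exceeds the order $1/\sqrt{\log n}$ at which recovering all the shifts becomes impossible even with $\Theta$ known. Second, we prove a converse with the same constant, valid at all larger noise levels. It disproves the constant-noise form of both conjectures in [1].

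### E. Related Work

The Procrustes relaxation was studied as an approximation algorithm in [5], [6]. The closest results to ours are those of Ling [7], [8], who proved rank recovery at high signal-to-noise ratio. His bounds track the dependence on $d$ and $m$, which ours do not. For a fixed signal they require $\sigma=O(1/\sqrt{\log n})$. The Procrustes conjecture in [1] does not specify whether the noise level may depend on $n$, and Ling's results confirm it when the level may decay. We treat the remaining case.

The MRA conjecture in [1] explicitly concerns a constant noise level. The analysis in [4] gives stability guarantees for that relaxation, rather than rank recovery.

Rank recovery is also known for synchronization, where each *pair* of unknowns is observed with independent noise [9], [10], [11]. In that setting, the noise affecting one unknown averages out as $n$ grows. In (I.1) it does not, and some observations are almost equally compatible with two transformations. These near-ties determine our threshold.

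The primal-dual witness method used in [3] is due to Wainwright [12]. The Procrustes certificate below is the standard one [7], [8], [9]. Our anti-concentration argument borrows the device of moving points along normal directions, familiar from bounds on the Gaussian perimeter of convex sets [13]. The functions $(1-z)^{-\beta}$ used for MRA are classical examples in the theory of conjugate functions [14].

Section II states the main theorem, and Section III proves it. Section IV evaluates the threshold in examples, and Section V concludes.

## II. Main Result

The threshold is determined by the observations whose best alignment to $\Theta$ is not unique. We sort these ties into types $h$, each with a closed tie set $\mathcal T_h$ and an order $q_h$.

* For Procrustes there is one type. Here $\mathcal T_h=\{X:\det(X\Theta^T)=0\}$ and $q_h=2$, the order of a reflection.
* For MRA the types are $h\in\mathbb Z_d\setminus\{0\}$. The set $\mathcal T_h$ contains those $X$ for which $\langle\Theta,R^lX\rangle$ is maximized at two shifts differing by $h$, and $q_h=d/\gcd(h,d)$.

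Let $r_h=\operatorname{dist}(\Theta,\mathcal T_h)>0$. For Procrustes, $r_h=s_d(\Theta)$.

**Theorem II.1.** *Consider either model in Section I-C with a fixed signal $\Theta$. Fix $\epsilon\in(0,1)$ and define*
$$\sigma_*^2=\frac{\min_hq_hr_h^2}{4\log\log n}.\tag{II.1}$$
*The following properties hold for all sufficiently large $n$.*

1. *If $0<\sigma\le(1-\epsilon)\sigma_*$, then with probability at least $1-C(\log n)^{-c}$, problem (I.3) has a unique solution. It has rank $d$ and is the lift of the maximum likelihood estimator.*
2. *If $\sigma\ge(1+\epsilon)\sigma_*$, then with probability at least $1-C/n$, the value of (I.3) is strictly larger than that of (I.2). In particular, no solution has rank $d$.*

Since $\sigma_*\to0$, the probability of rank recovery tends to zero for every fixed $\sigma>0$. This covers the random point clouds in [1], which have rank $d$ almost surely. Property 2 also applies to every relaxation weaker than (I.3).

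## III. Proof of Theorem II.1

We first derive optimality conditions and describe the witness. We then bound the number of near-ties and verify the witness below the threshold. Finally, we construct better feasible points above the threshold.

### A. Optimality and Uniqueness Conditions

Multiplying any $X_i$ by an element of $\mathcal G$ only changes variables in (I.2) and (I.3). We may therefore assume $X_i=\Theta+\sigma W_i$. Let $(\hat G_i)$ solve (I.2), and set
$$Y_i=\hat G_iX_i,\qquad T=\frac1n\sum_iY_i.$$
We say that $X$ is *aligned* with $V$ if $\langle V,X\rangle\ge\langle V,GX\rangle$ for all $G\in\mathcal G$. Since
$$\sum_i\langle\bar T,Y_i\rangle=n\|T\|=\max_{\|V\|=1}\sum_i\max_{G}\langle V,GX_i\rangle,$$
every $Y_i$ is aligned with $T$.

From now on, we write (I.3) with the data $Y_i$. The lifted estimator is then the matrix $Z^\circ$ whose blocks all equal $I$, and $f(Z^\circ)=n^2\|T\|^2$.

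**Lemma III.1.**

1. *Let $Z_{ij}=V_i^TV_j$, where $V_0,V_1,\dots,V_n$ are isometries from $\mathbb R^d$ into a common Euclidean space, and put $E_i=V_i-V_0$. Then*
$$f(Z)-f(Z^\circ)=\Big\|\sum_iE_iY_i\Big\|^2-2n\sum_i\langle T,(I-V_0^TV_i)Y_i\rangle.\tag{III.1}$$
2. *For Procrustes, $H_i=Y_iT^T$ is symmetric and positive semidefinite. Let $P$ be the orthogonal projection onto $\ker T$. If every $H_i$ is invertible and*
$$\frac1n\sum_i\frac{\|Y_iP\|^2}{s_d(H_i)}<1,\tag{III.2}$$
*then $Z^\circ$ is the unique solution of (I.3).*

*Proof.* 1) Expand $f(Z)=\|nV_0T+\sum_iE_iY_i\|^2$.

2) Alignment says that $G=I$ maximizes $\operatorname{Tr}(GH_i)$ over $O(d)$, which gives the first claim. Let $Y$ stack the $Y_i$ vertically, and put $\Lambda=\operatorname{blkdiag}(nH_i)$. Every feasible $Z$ satisfies
$$f(Z)=f(Z^\circ)-\langle\Lambda-YY^T,Z\rangle.$$
The symmetric matrix $\Gamma=Y^T\Lambda^{-1}Y=\frac1n\sum_iY_i^TH_i^{-1}Y_i$ obeys $\Gamma T^T=T^T$. It is thus the identity on the $d$-dimensional row space of $T$. By (III.2), it has norm less than one on $\ker T$.

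Consequently, $\Lambda-YY^T$ is positive semidefinite with nullity $d$, and its kernel is the range of $Z^\circ$. Any optimal $Z$ has range in this kernel, so all its blocks are equal. The constraint $Z_{ii}=I$ gives $Z=Z^\circ$. ∎

We call the two terms in (III.1) the *gain* and the *loss*.

### B. Primal-Dual Witness Construction

The construction has three steps.

1. Solve the rank-restricted problem (I.2) to obtain $Z^\circ$.
2. Form the dual variables. For Procrustes, these are the blocks $nH_i$. For MRA, we also need multipliers for the nonnegativity constraints, which Proposition 1 supplies.
3. Check strict dual feasibility. For Procrustes, we verify (III.2). For MRA, we show that the loss exceeds the gain for every feasible $Z\ne Z^\circ$.

The last step depends on how close each observation is to a tie. For Procrustes, define the margin $\mu(X,V)=s_d(XV^T)$. For MRA, let $\mu(X,V)$ be the difference between the two largest *scores* $\langle V,R^lX\rangle$, counted with multiplicity.

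In both models $\mu$ is continuous, and it is positively homogeneous and $\mathcal G$-invariant in each argument. If $X$ is aligned with $V$, then
$$\mu(X+\tau V,V)\ge\tau\mu(V,V)\qquad(\tau\ge0).\tag{III.3}$$
For Procrustes, this follows from $XV^T\succeq0$. For MRA, it holds because $l=0$ maximizes the scores of both $X$ and $V$.

Put $c_0=\mu(\bar\Theta,\bar\Theta)/2>0$ and
$$\mu_i=\mu(\bar X_i,\bar T),\qquad S(\mathcal I)=\frac1n\sum_{i\in\mathcal I}\frac{\|X_i\|}{\mu_i},\qquad\mathcal A=\{i:\|X_i-\Theta\|\le\delta\},$$
where $\delta>0$ is a small constant.

### C. Important Lemmas

**Proposition 1.** *Let $0<\beta<1$ and $0\le\psi_0<(1-\beta)\pi/2$. For every $k$ there is a real upper triangular $k\times k$ matrix $K$ with unit diagonal such that $ck^{\beta-1}\le K_{st}\le1$ for $s\le t$, and*
$$e^{\mathrm i\psi}K+e^{-\mathrm i\psi}K^T\succeq c\,(I+k^{\beta-1}\mathbf 1\mathbf 1^T)\qquad(|\psi|\le\psi_0).$$
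*Here $c>0$ depends only on $\beta$ and $\psi_0$.*

*Proof.* The Taylor coefficients of $(1-z)^{-\beta}$ are $b_j=\prod_{v=1}^j(1-(1-\beta)/v)$, and $c(j+1)^{\beta-1}\le b_j\le1$. Set $K_{st}=b_{t-s}$ for $s\le t$.

The boundary function $\phi(\xi)=(1-e^{\mathrm i\xi})^{-\beta}$ is integrable on $[-\pi,\pi]$, with $|\arg\phi|\le\beta\pi/2$ and $|\phi(\xi)|\ge|\xi|^{-\beta}$. For $x\in\mathbb C^k$, put $g(\xi)=\sum_sx_se^{-\mathrm is\xi}$. Then $x^HKx=\frac1{2\pi}\int\phi|g|^2$, so
$$2\operatorname{Re}(e^{\mathrm i\psi}x^HKx)\ge c\int|\xi|^{-\beta}|g|^2.$$
The last integral is at least $c\|x\|^2$. Pairing $g$ with the Dirichlet kernel and applying the Cauchy–Schwarz inequality also gives
$$|\mathbf 1^Tx|^2\le\int|\xi|^{-\beta}|g|^2\cdot\int|\xi|^{\beta}\min(k,\pi/|\xi|)^2\le Ck^{1-\beta}\int|\xi|^{-\beta}|g|^2.\qquad∎$$

**Lemma III.2.** *The event $\mathcal E=\{\frac1n\sum_i\|W_i\|\le2\sqrt{dm}\}$ has probability at least $1-1/n$, and on it $\|T\|\le C(1+\sigma)$. For every $\delta>0$ there is $\sigma_0\in(0,1]$ with the following property. If $\sigma\le\sigma_0$ and $\mathcal E$ holds, then $\mathcal A\ne\emptyset$ and, after multiplying all $\hat G_i$ by a common group element,*
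$$\|T-\Theta\|\le\delta,\qquad\|\bar T-\bar\Theta\|\le\delta.$$

*Proof.* Chebyshev's inequality gives the probability. Put $e=2\sigma\sqrt{dm}$. On $\mathcal E$, comparison with the choice $G_i=I$ yields
$$\|\Theta\|-e\le\|T\|\le\max_G\langle\bar T,G\Theta\rangle+e\le\|\Theta\|+e.$$
Moreover, some $i$ has $\|X_i-\Theta\|\le e$. The claims follow by taking $e$ small. ∎

Until the end of Section III-E, we assume $\sigma\le(1-\epsilon)\sigma_*$, work on $\mathcal E$, and use this choice of common group element. Define
$$\rho_h=L^{-2(1+\epsilon)/q_h},\qquad\rho=\max_h\rho_h.$$
The density $\varphi$ of $X_i$ satisfies
$$\varphi(X)\le C\rho_h\,e^{-\epsilon\|X-\Theta\|^2/8}\qquad\text{if }\|X-\Theta\|\ge(1-\epsilon/4)r_h.\tag{III.4}$$
To see this, split the Gaussian exponent in the proportions $1-\epsilon/2$, $\epsilon/4$, and $\epsilon/4$. The first factor is at most $e^{-(1-\epsilon)r_h^2/(2\sigma^2)}\le\rho_h$. The second absorbs $\sigma^{-dm}$, and the third gives the remaining exponential.

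For Procrustes, call $X$ a *$u$-tie for $V$* if $\mu(\bar X,V)\le u$. For MRA, call $X$ a *$u$-tie of type $h$ for $V$* if two scores of $\bar X$ whose shifts differ by $h$ are both within $u$ of the largest score.

The closed ball of radius $(1-\epsilon/4)r_h$ about $\Theta$ misses $\mathcal T_h$, and hence misses the origin. By compactness, we may choose $\delta$ so that the following hold for all unit $V$ with $\|V-\bar\Theta\|\le\delta$:

* Every $4\delta$-tie of type $h$ for $V$ lies outside this ball, so (III.4) applies to it.
* We have $\mu(V,V)\ge c_0$, and $\mu(\bar X,V)\ge c_0$ whenever $\|X-\Theta\|\le\delta$.

We impose further smallness conditions on $\delta$ below. They involve only a constant $C_0$ that is independent of $\delta$.

Put $\eta=1/L$ and $u_0=L^3/n$. For Procrustes, let $\mathcal B_0=\mathcal A^c$. For MRA, let $\mathcal B_0=\{i\notin\mathcal A:\mu_i\notin(u_0,\eta]\}$. The next lemma controls arbitrarily small margins, despite the dependence of $T$ on $X_i$.

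**Lemma III.3.** *For $0<u\le\delta$,*
$$\mathbb E\big[(1+\|X_i\|)\,1\{\mu_i\le u\}\,1_{\mathcal E}\big]\le C\rho u.\tag{III.5}$$
*Consequently, with probability at least $1-CL^{-c}$, all $\mu_i$ exceed $1/n$ and $S(\mathcal B_0)\le L^{-c}$.*

*Proof.* Take $i=1$ and fix the other observations. The function
$$\Phi(X)=\max_{G_1,\dots,G_n}\Big\|G_1X+\sum_{j\ge2}G_jX_j\Big\|$$
is convex and 1-Lipschitz, and $\hat G_1^T\bar T$ is a subgradient. Thus, at almost every $X$, the gradient $V(X)$ exists and equals $\hat G_1^T\bar T$. It has unit norm, $X$ is aligned with it, and $\mu_1=\mu(\bar X,V(X))$.

For $b\ge1$, let $\mathcal N_b$ contain the differentiability points with $\|X\|\le b$, $\operatorname{dist}(V(X),\mathcal G\bar\Theta)\le\delta$, and $\mu(\bar X,V(X))\le u$. For $\tau\ge0$, define $\Psi_\tau(X)=X+\tau V(X)$. Monotonicity of subgradients shows that $\Psi_\tau$ does not decrease distances. Therefore
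$$\operatorname{vol}\Psi_\tau(\mathcal N_b)\ge\operatorname{vol}\mathcal N_b.$$
Convexity and the Lipschitz bound give $\Phi(\Psi_\tau(X))=\Phi(X)+\tau$. It follows that $V(X)$ is also a subgradient at $\Psi_\tau(X)$.

Suppose $\Psi_\tau(X)=\Psi_{\tau'}(X')$, with $X,X'\in\mathcal N_b$ and $\tau>\tau'$. Put $X''=\Psi_{\tau-\tau'}(X)$. Then $X''+\tau'V(X)=X'+\tau'V(X')$, and monotonicity forces $X''=X'$. Since $\Phi$ is differentiable at $X'$, we get $V(X')=V(X)$. Now (III.3) gives
$$ub\ge\mu(X',V(X'))\ge c_0(\tau-\tau').$$
Hence the sets $\Psi_\tau(\mathcal N_b)$ are disjoint as $\tau$ ranges over the multiples of $2ub/c_0$ in $[0,1]$. There are at least $c_0/(2ub)$ such sets, all inside the ball of radius $b+1$. Thus
$$\operatorname{vol}\mathcal N_b\le Cu\,b^{dm+1}.$$
On $\mathcal N_b$, the bound (III.4) holds with $\rho$ in place of $\rho_h$. Summing over the shells $b-1<\|X\|\le b$ proves (III.5).

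Taking $u=1/n$ gives $\Pr(\mathcal E,\ \min_i\mu_i\le1/n)\le C\rho$. By (III.5), each dyadic range of margins in $(1/n,\delta]$ contributes at most $C\rho$ to the expectation of $S(\mathcal B_0)1_{\mathcal E}$. For Procrustes there are $O(L)$ ranges, and $\rho L=L^{-\epsilon}$. For MRA only $O(\log L)$ ranges are relevant to $\mathcal B_0$, and $\rho\le L^{-2/d}$.

Margins above $\delta$ contribute at most
$$\delta^{-1}\mathbb E\big[\|X_1\|1\{1\notin\mathcal A\}\big]\le Ce^{-c/\sigma^2}\le CL^{-c}.$$
Markov's inequality completes the proof. ∎

### D. Bounding the Procrustes Witness

**Lemma III.4.** *For Procrustes, (III.2) holds on the event of Lemma III.3.*

*Proof.* We have $s_d(H_i)=\|T\|\|X_i\|\mu_i>0$. For $i\in\mathcal A$,
$$\|Y_iP\|=\|(X_i-T)P\|\le2\delta\qquad\text{and}\qquad\mu_i\ge c_0.$$
The left side of (III.2) is therefore at most $C_0\delta^2+S(\mathcal B_0)/\|T\|$. This is less than one for small $\delta$ and large $n$. ∎

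### E. Bounding the Gain for Multireference Alignment

For $l\ne0$, put $\gamma_i(l)=\langle\bar T,(I-R^l)\bar Y_i\rangle$, so that $\mu_i=\min_{l\ne0}\gamma_i(l)$. The indices outside $\mathcal A\cup\mathcal B_0$ have $\mu_i\in(u_0,\eta]$. Place such an index in $\mathcal J_h$ if $h$ is the only nonzero shift with $\gamma_i(h)\le\eta$, and in $\mathcal B_1$ otherwise.

Let $k=\lceil\log_2(\eta/u_0)\rceil\le CL$, and let $u_s=2^{1-s}\eta$ for $1\le s\le k$.

**Lemma III.5.** *With probability at least $1-C/n$, we have $S(\mathcal B_1)\le CL^{-c}$ and*
$$\sum_{i\in\mathcal J_h:\ \mu_i\le u_s}\|Y_i\|\le C\rho_hnu_s\qquad\text{for all }h,s.\tag{III.6}$$

*Proof.* Take a $1/n$-net of the unit vectors within $\delta$ of $\bar\Theta$, of size at most $(3n)^d$. Fix a net point $V$ and a scale $u=u_s$.

Let $\mathcal Q$ be the set of $2u$-ties of type $h$ for $V$. Its directions lie in $d$ spherical bands of width $O(u)$. Thus (III.4) gives
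$$\mathbb E\big[e^{\|X_i\|}1_{\mathcal Q}(X_i)\big]\le C\rho_hu.$$
By the exponential Markov inequality, outside an event of probability $n^{-d-2}$,
$$\sum_i\|X_i\|1_{\mathcal Q}(X_i)\le C\rho_hnu+(d+2)L.$$

Next, let $\mathcal Q'$ contain the points with two normalized scores within $2u$ of the largest and a third within $2\eta$. Three distinct points on a sphere are not collinear. For small $\delta$, the two corresponding bands are therefore uniformly transverse, and their intersection has spherical measure $O(u\eta)$. The same argument bounds the sum for $\mathcal Q'$ by $C\rho nu\eta+(d+2)L$.

Take a union bound over $V,h,s$. Replacing $\bar T$ by its nearest net point changes each normalized score by at most $1/n$, so these sets contain the observations being counted. Since $\rho_hnu_s\ge L$, we obtain (III.6). Summing over scales gives
$$S(\mathcal B_1)\le C\sum_s\Big(\rho\eta+\frac L{nu_s}\Big)\le C(\rho+L^{-2}).\qquad∎$$

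Now let $Z$ be any feasible point, and write
$$Z_{ij}=V_i^TV_j=\sum_la_{ij}(l)R^l,$$
where each $a_{ij}$ is a probability vector. Choose a reference index $o$, take $V_0=V_o$, and set
$$\Delta_o=\sum_i\sum_{l\ne0}\|Y_i\|\,\gamma_i(l)\,a_{oi}(l).$$
The loss in (III.1) equals $2n\|T\|\Delta_o$. Since $\|E_i\|_{\rm op}^2\le4\sum_{l\ne0}a_{oi}(l)$, any vectors $z_i$ satisfy
$$\Big\|\sum_{i\in\mathcal I}E_iz_i\Big\|^2\le4\Delta_o\sum_{i\in\mathcal I}\frac{\|z_i\|^2}{\|Y_i\|\mu_i}.\tag{III.7}$$
On $\mathcal J_h$, this estimate costs a factor $k$. The nonnegativity of $Z$ reduces that factor to nearly $k^{2/q_h}$.

**Lemma III.6.** *Suppose (III.6) holds. Set $\alpha=1$ if $q_h=2$, and $\alpha=2(1+\epsilon/3)/q_h$ otherwise. For every feasible $Z$ and every $o$,*
$$\Big\|\sum_{i\in\mathcal J_h}E_iY_i\Big\|^2\le Ck^\alpha\rho_hn\Delta_o\le CL^{-c}n\Delta_o.$$

*Proof.* The second inequality follows from the definition of $\rho_h$. For the first, put $q=q_h$ and $M=\rho_hn\Delta_o$. Split each coordinate of $Y_i$ into its positive and negative parts. It then suffices to prove $\|F\|^2\le Ck^\alpha M$ for
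$$F=\sum_{i\in\mathcal J_h}w_iE_i,\qquad0\le w_i\le\|Y_i\|.$$

Let shell $s$ contain the $i\in\mathcal J_h$ with $u_s/2<\mu_i\le u_s$. Denote its contributions to $F$ and $\Delta_o$ by $F_s$ and $\Delta^{(s)}$. Sums over this shell satisfy
$$\sum_iw_i\le C\rho_hnu_s,\qquad\sum_i\sum_{l\ne0}w_ia_{oi}(l)\le\frac{2\Delta^{(s)}}{u_s},\qquad\sum_i\sum_{l\ne0,h}w_ia_{oi}(l)\le\frac{\Delta^{(s)}}\eta.\tag{III.8}$$
The first two bounds and the Cauchy–Schwarz inequality give $\sum_s\|F_s\|^2\le CM$. Hence $\|F\|^2\le CkM$, which settles $q=2$.

Assume $q\ge3$, so that $2/q<\alpha<1$. From $E_i^TE_j=Z_{ij}-Z_{io}-Z_{oj}+I$, we obtain
$$F_s^TF_t=\sum_{l\ne0}B_{st}(l)(I-R^l),\qquad B_{st}(l)=\sum_{i,j}w_iw_j\big[a_{oj}(l)+a_{oi}(-l)-a_{ij}(l)\big],$$
where $i$ runs over shell $s$ and $j$ over shell $t$. For $s<t$ and $l\ne0,h$, the constraint $a_{ij}(l)\ge0$ and (III.8) imply
$$B_{st}(l)\le e_{st}:=C\rho_hn\Big(\frac{u_s}\eta\Delta^{(t)}+\frac{u_t}{u_s}\Delta^{(s)}\Big).$$
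Summing geometric series gives $\sum_{s<t}e_{st}\le CM$. Define the total slack
$$N=\sum_{s<t}\sum_{l\ne0,h}\big(e_{st}-B_{st}(l)\big),$$
all of whose terms are nonnegative.

Let $\omega=e^{2\pi\mathrm i/q}$ and $v=q^{-1/2}\sum_{j=0}^{q-1}\omega^{-j}R^{jh}\mathbf e_1$, where $\mathbf e_1$ is the first coordinate vector. The function $\chi(l)=v^HR^lv$ equals $\omega^j$ at $l=jh$ and vanishes outside the subgroup generated by $h$. Therefore
$$\lambda_l=\operatorname{Re}\big[e^{-\mathrm i\pi/q}(1-\chi(l))\big]$$
is zero for $l=h$ and strictly positive for $l\ne0,h$.

Take $K$ from Proposition 1 with $\beta=1-\alpha$ and $\psi=-\pi/q$. This is allowed because $\pi/q<\alpha\pi/2$. Multiply its matrix inequality entrywise by the Gram matrix of the vectors $F_sv$, and sum the entries. By the Schur product theorem,
$$\begin{aligned}ck^{-\alpha}\|Fv\|^2&\le2\sum_s\|F_sv\|^2+2\sum_{s<t}K_{st}\sum_{l\ne0,h}\lambda_lB_{st}(l)\\&\le CM-ck^{-\alpha}N.\end{aligned}$$
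The last step uses $ck^{-\alpha}\le K_{st}\le1$. Thus $\|Fv\|^2+N\le Ck^\alpha M$.

Write $B(l)=\sum_{s<t}B_{st}(l)$. The bound on $N$ gives $|B(l)|\le Ck^\alpha M$ for $l\ne0,h$. The identity
$$\|Fv\|^2=\sum_s\|F_sv\|^2+2\sum_{l\ne0}B(l)\big(1-\operatorname{Re}\chi(l)\big)$$
then gives $B(h)\le Ck^\alpha M$. Finally,
$$\|F\|^2=\sum_s\|F_s\|^2+2d\sum_{l\ne0}B(l)\le Ck^\alpha M.\qquad∎$$

**Lemma III.7.** *For MRA, $Z^\circ$ is the unique solution on the events of Lemmas III.3 and III.5.*

*Proof.* For small $\delta$, continuity shows that every $i\in\mathcal A$ has $Y_i=X_i$ and
$$\langle\Theta,(I-R^l)\Theta\rangle\le1.21\,\langle T,(I-R^l)Y_i\rangle\qquad(l\ne0).$$
Let $\mathbb E_o$ denote the average over $o\in\mathcal A$. Writing a variance as half the mean squared pairwise distance gives
$$\mathbb E_o\Big\|\sum_{i\in\mathcal A}E_i\Theta\Big\|^2=|\mathcal A|\,\mathbb E_o\sum_{i\in\mathcal A}\langle\Theta,(I-Z_{oi})\Theta\rangle\le1.21\,n\|T\|\,\mathbb E_o\Delta_o.$$
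The rest of $\sum_iE_iY_i$ is
$$\sum_{i\in\mathcal A}E_i(Y_i-\Theta)+\sum_{i\in\mathcal B_0\cup\mathcal B_1}E_iY_i+\sum_h\sum_{i\in\mathcal J_h}E_iY_i.$$
By (III.7) and Lemma III.6, its norm is at most
$$(C_0\delta+CL^{-c})\sqrt{n\Delta_o}\le0.3\sqrt{n\|T\|\Delta_o}.$$
Average (III.1) over $o$ and apply Minkowski's inequality to get
$$f(Z)-f(Z^\circ)\le(1.4^2-2)\,n\|T\|\,\mathbb E_o\Delta_o\le0.$$
Equality forces $\Delta_o=0$ for $o\in\mathcal A$. Since all margins are positive, $Z_{oi}=I$ for every $i$. Thus all $V_i$ coincide and $Z=Z^\circ$. ∎

### F. Bounding the Gain from Below

We now assume $\sigma\ge(1+\epsilon)\sigma_*$ and continue to work on $\mathcal E$. Let $\mathcal U$ be the set of powers of two in $[n^{-1/4},n^{-1/8}]$, so that $|\mathcal U|\ge cL$. We use two facts.

* **Uniform frequencies.** A semialgebraic family of sets has finite VC dimension [15]. By the Vapnik–Chervonenkis inequality [16], with probability at least $1-C/n$, every set in the family has empirical frequency within $n^{-1/3}$ of its probability. This lets the parameters of the set depend on $T$.
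* **Disjoint groups.** Suppose $u_1>\dots>u_k$ lie in $\mathcal U$, and at least $pnu_s$ indices are eligible at scale $u_s$, where $p\ge L^{-2}$. Choosing greedily from $s=k$ down to $s=1$ gives disjoint eligible groups of sizes
$$N_s=\lfloor pnu_s/2\rfloor,\qquad\text{with}\quad nu_s/N_s\le4/p.\tag{III.9}$$

**Lemma III.8.** *For Procrustes, with probability at least $1-C/n$, some feasible $Z$ has $f(Z)>f(Z^\circ)$.*

*Proof.* Put $r=s_d(\Theta)$. Fix orthonormal $z_1,\dots,z_{d+1}\in\mathbb R^m$ with $\|\Theta z_d\|\le r$. Call $X$ eligible at scale $u$ if some unit vector $w$ satisfies
$$w^TXz_j=0\ \ (j<d),\qquad|w^TXz_d|\le\sigma u,\qquad w^TXz_{d+1}\ge\sigma.$$
These sets form a semialgebraic family.

To bound their probability, condition on $Xz_1,\dots,Xz_{d-1}$ and choose a unit $w$ orthogonal to them. As in the off-support argument of [3], the remaining directions are independent of this choice. Thus $w^TXz_d$ and $w^TXz_{d+1}$ are independent Gaussians of variance $\sigma^2$, and the first has mean at most $r$ in absolute value. The probability of eligibility is therefore at least
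$$cu\,e^{-(r/\sigma+1)^2/2}\ge2pu,\qquad p=L^{-1/(1+\epsilon)}.$$

Now choose $z_1,\dots,z_d$ so that their span contains the rows of $T$. The Courant–Fischer theorem lets us arrange $\|\Theta z_d\|\le r$. Uniform frequencies and (III.9) provide $k=|\mathcal U|$ disjoint groups.

Let $V_0$ be the inclusion of $\mathbb R^d$ in $\mathbb R^{d+1}$, with unit normal $\mathbf e$. For $i$ in group $s$, let $w_i$ witness its eligibility. Put $v_i=\hat G_iw_i$, $\vartheta_i=1/N_s$, and
$$V_i=V_0+\big[(\cos\vartheta_i-1)V_0v_i+\sin\vartheta_i\,\mathbf e\big]v_i^T.$$
Set $V_i=V_0$ for the other indices. These isometries define a feasible $Z$.

Testing $\sum_iE_iY_i$ against $\mathbf e$ and $z_{d+1}$ shows that the gain is at least $k^2\sigma^2/4$. For $i$ in group $s$, we have $v_i^TY_iT^Tv_i\le\|T\|\sigma u_s$. The loss is therefore at most
$$n\|T\|\sigma\sum_s\frac{u_s}{N_s}\le\frac{C(1+\sigma)\sigma k}p.$$
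Since $kp\,\sigma/(1+\sigma)\to\infty$ uniformly over $\sigma\ge(1+\epsilon)\sigma_*$, the gain is larger. ∎

**Lemma III.9.** *The conclusion of Lemma III.8 also holds for MRA.*

*Proof.* We first find many near-ties, treating small and large noise separately.

*Small noise.* Let $h$ attain the minimum in (II.1). By the DFT assumption, the score vector $(\langle\Theta,R^lx\rangle)_l$ can be perturbed in any direction of sum zero. Points with exactly two maximizing shifts are thus dense in $\mathcal T_h$, and they form relatively open subsets of hyperplanes. Also,
$$\dim\ker(I-R^h)=d/q_h<d-1.$$
We may therefore choose such a point $x_*$, with maximizing shifts $l$ and $l+h$, so that $\|x_*-\Theta\|<(1+\epsilon/2)r_h$ and $R^hx_*\ne x_*$.

Take a small closed ball $\mathcal O$ about $x_*$ on which these last two properties persist. Shrink $\mathcal O$ and then choose $\delta$ so that, for every unit $V$ within $\delta$ of $\bar\Theta$:

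* the scores at $l$ and $l+h$ strictly exceed all the others on $\mathcal O$;
* their equality hyperplane passes within half the radius of $\mathcal O$ from $x_*$.

Let $\sigma_0$ be given by Lemma III.2, and suppose $\sigma\le\sigma_0$. For $u\in\mathcal U$, the set $\{x\in\mathcal O:\mu(x,V)\le u\}$ has volume at least $cu$. Its probability is at least
$$cu\exp\Big(-\frac{(1+\epsilon/2)^2r_h^2}{2\sigma^2}\Big)\ge cuL^{-\beta_0},\qquad\beta_0=\frac2{q_h}\Big(\frac{1+\epsilon/2}{1+\epsilon}\Big)^2.$$
In this case, set $\mathcal K=\mathcal G\mathcal O$ and $\mathcal H=\{h,-h\}$, and fix $\beta\in(\beta_0,2/q_h)$.

*Large noise.* If $\sigma>\sigma_0$, divide all data by $\sigma$. Let $\mathcal K$ contain the vectors of norm at most 2 whose unnormalized DFT has modulus at least 1 at frequency one. This set has positive volume, and the density of the rescaled data is bounded below on it.

Let $U_\vartheta$ multiply each frequency $j$ with $|j|<d/2$ by $e^{4\pi\mathrm ij\vartheta/d}$, and fix frequency $d/2$ if it is present. These are real orthogonal maps preserving $\mathcal K$, with $U_0=I$ and $U_1=R^{\pm2}\ne I$.

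For $x\in\mathcal K$ and unit $V$, the maximizing shift cannot remain unique along the path $U_\vartheta x$, $0\le\vartheta\le1$. Otherwise it would be constant, although its values at the endpoints differ by 2 modulo $d$. Hence $\mu(U_\vartheta x,V)$ vanishes somewhere. It is $C$-Lipschitz in $\vartheta$, so it is at most $u$ on an interval of length at least $cu$. Fubini's theorem gives
$$\operatorname{vol}\{x\in\mathcal K:\mu(x,V)\le u\}\ge cu.$$
In this case, set $\mathcal H=\mathbb Z_d\setminus\{0\}$, $\beta_0=0$, and $\beta=1/d$.

*Selecting groups.* In both cases, $\|T\|\le C$ and $\mathcal K$ is compact and shift invariant. Every $h\in\mathcal H$ has $\beta<2/q_h$ and
$$y^T(I-R^h)y=\tfrac12\|(I-R^h)y\|^2\ge c\qquad(y\in\mathcal K).$$
Cover $\mathcal K$ by a constant number of pieces, small enough that $y^T(I-R^h)y'\ge c$ whenever $h\in\mathcal H$ and $y,y'$ lie in one piece.

By uniform frequencies, for each $u\in\mathcal U$ at least $cL^{-\beta_0}nu$ indices have $Y_i\in\mathcal K$ and $\langle\bar T,(I-R^h)Y_i\rangle\le u$ for some $h\in\mathcal H$. By the pigeonhole principle, one piece and one $h$ account for a constant fraction of these indices at $k\ge cL$ scales. Choose groups among them as in (III.9), with $p=cL^{-\beta_0}$. All other indices form group 0.

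*Constructing $Z$.* Put $D=I-R^h$. Its nonzero eigenvalues have arguments of modulus at most $\psi_0=\pi/2-\pi/q_h<(1-\beta)\pi/2$. Let $K$ be given by Proposition 1. For small $\tau>0$, define
$$a_s=\tau^2/N_s^2,\qquad B_{st}=\sqrt{a_sa_t}\,K_{st}.$$
Since $a_s$ is nondecreasing, $0\le B_{st}\le a_t$ for $s\le t$.

Define a symmetric $Z$ whose blocks depend only on group labels. Set the blocks within each group equal to $I$, and put
$$Z_{0s}=I-a_sD,\qquad Z_{st}=I-(a_t-B_{st})D-a_sD^T\quad(1\le s<t\le k).$$
For small $\tau$, every block lies in $\operatorname{conv}(\mathcal G)$.

To check semidefiniteness, it suffices to keep one index from each group. The Schur complement of $Z_{00}$ is
$$B\otimes D+B^T\otimes D^T-aa^T\otimes D^TD.$$
The matrix $D$ is normal. On an eigenvector with eigenvalue $\zeta$, Proposition 1 gives
$$\zeta B+\zeta^*B^T-|\zeta|^2aa^T\succeq\Big(c|\zeta|-|\zeta|^2\sum_sa_s\Big)\operatorname{diag}(a)\succeq0$$
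for small $\tau$. Thus $Z$ is feasible.

Apply (III.1) with $V_0$ the isometry of group 0. If $y_s$ is the sum of the $Y_i$ in group $s$, the gain equals
$$2\sum_{s\le t}B_{st}\,y_s^TDy_t\ge c\tau^2\sum_{s\le t}K_{st}\ge c\tau^2k^{1+\beta}.$$
The loss is at most
$$Cn\sum_sa_sN_su_s\le C\tau^2k/p.$$
Since $pk^\beta\ge cL^{\beta-\beta_0}\to\infty$, the gain is larger. ∎

### G. Proof of Theorem II.1

Suppose $\sigma\le(1-\epsilon)\sigma_*$. The events in Lemmas III.2 and III.3, and for MRA the event in Lemma III.5, hold together with probability at least $1-CL^{-c}$. On their intersection, $Z^\circ$ is the unique solution. This follows from Lemmas III.1 and III.4 for Procrustes, and from Lemma III.7 for MRA. Property 1 follows.

If $\sigma\ge(1+\epsilon)\sigma_*$, Lemmas III.8 and III.9 give, with probability at least $1-C/n$, a feasible point whose value exceeds $f(Z^\circ)$. Since $f(Z^\circ)$ is the value of (I.2), Property 2 follows. ∎

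## IV. Examples

### A. Point Clouds

For Procrustes, (II.1) becomes
$$\sigma_*=\frac{s_d(\Theta)}{\sqrt{2\log\log n}}.$$
The number of point clouds at which rank recovery ends is thus doubly exponential in $s_d(\Theta)^2/\sigma^2$. This is consistent with the apparent constant threshold in the experiments of [1], which use $n=20$.

### B. Signals of Prime Length

If $d$ is prime, every nonzero shift has order $d$. Moreover, $\min_hr_h=\frac12\min_{h\ne0}\|\Theta-R^h\Theta\|$. Therefore
$$\sigma_*^2=\frac{d\,\min_{h\ne0}\|\Theta-R^h\Theta\|^2}{16\log\log n}.$$

### C. A Single Pulse

For $\Theta=\mathbf e_1$, every $r_h$ equals $1/\sqrt2$. If $p(d)$ is the smallest prime factor of $d$, then
$$\sigma_*^2=\frac{p(d)}{8\log\log n}.$$
Asymptotically, the critical noise variance at length 31 is $31/2$ times that at length 32.

## V. Conclusion

We determined when the semidefinite relaxations of the generalized Procrustes problem and of multireference alignment return the maximum likelihood estimator for a fixed signal. Near-ties occur on about $\log n$ scales, and the relaxation can combine them across these scales. This produces a sharp threshold of order $1/\sqrt{\log\log n}$ and rules out rank recovery at constant noise. Our constants depend on the signal and its dimensions. The case of dimensions growing with $n$, and the behavior inside the critical window, are left for future work.
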